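\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{result}{Result}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\numberwithin{equation}{section}

\title{Lovelock black holes of arbitrary order with form fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the warped solutions of Lovelock gravity of any order $K\geq2$, in any dimension $D$ and for all couplings, with any number of free $p$-forms obeying $T_{uu}=T_{vv}=0$. Outside an explicit list of theories, a horizon supports infinitely many masses only if its Lovelock tensors of order below $K$ are pure trace. A non-Einstein horizon with free mass exists precisely when the vacuum is $K$-fold degenerate and $D=2K+1$ or $D=3K+1$. The second case gives new vacuum black holes. For static black holes with a closed, non-degenerate horizon and asymptotically flat falloff we derive the two matter conditions, with no symmetry or decay assumed for the forms. If the Gauss-Bonnet coupling is non-zero, such a black hole is locally the charged spherical one, unless a 2-form flux cancels the squared Weyl tensor of the horizon at every point. For a single Maxwell field, a cubic Lovelock term removes this exception in all odd dimensions and in $D=8$.
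\end{abstract}

\section{Introduction}

In four-dimensional General Relativity (GR), spherical symmetry leaves the vacuum gravitational field without dynamics. By Birkhoff's theorem the field is locally static and is fixed by one number, the mass. In higher dimensions the general metric theory with second order equations is Lovelock's \cite{Lovelock}. Apart from degenerate cases the theorem survives there \cite{Wiltshire,Zegers}, and it selects the black holes of Boulware and Deser \cite{BD} and of Wheeler \cite{Wheeler}.

In $D=n+2$ dimensions one can also ask which spaces $\cH$ may replace the $n$-sphere. In GR any Einstein space will do \cite{GH}. The Gauss-Bonnet term is more selective, because it is sensitive to the Weyl tensor of $\cH$ \cite{DG,BCGZ,DOT}. Bardoux, Charmousis and Kolyvaris \cite{BCK} added $p$-form matter to the six-dimensional Einstein-Gauss-Bonnet theory. Assuming that the null components $T_{uu}$ and $T_{vv}$ of the stress tensor vanish, they sorted the warped solutions into three classes. They concluded that asymptotically flat falloff leaves only the charged Boulware-Deser black hole, up to a tuned magnetic exception.

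Later work extended separate parts of this picture. Free forms in GR were treated for all $D$ in \cite{BCC}. For Lovelock theory of any order, Ray \cite{Ray} solved the vacuum problem at generic couplings, and left special couplings and charges open. Oliva \cite{Oliva} solved the vacuum Chern-Simons case. Ohashi and Nozawa \cite{ON} included matter, assuming that $\cH$ is Einstein and that the angular stress is isotropic. Hervik and Ortaggio \cite{HO} gave conditions on the horizon and on the forms which are sufficient in a very wide class of theories. Without the warped ansatz, static vacuum uniqueness has recently been obtained order by order in the couplings, conditionally on a positive mass statement \cite{SS}.

In this paper we ask what the classification and the uniqueness theorem of \cite{BCK} become when the dimension, the order, the couplings and the number of forms are all arbitrary. We also ask whether the two matter conditions have to be assumed. The answers are as follows.
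\begin{itemize}
\item Under the two conditions the system is integrable in every Lovelock theory, and three classes of solutions remain (Results \ref{res:classes} and \ref{res:I}).
\item We find the horizons on which the mass is a free parameter. Every other horizon supports finitely many masses, except possibly in a short list of theories (Results \ref{res:simple} and \ref{res:finite}). For non-Einstein horizons we determine the exceptions completely (Result \ref{res:nonE}). They include a seven-dimensional Gauss-Bonnet family which is absent from the classification of \cite{DOT}.
\item For static black holes with flat falloff the two conditions follow from the field equations (Result \ref{res:nohair}). Uniqueness then holds in all dimensions and at all orders, at finite coupling, up to one exception involving 2-form flux (Result \ref{res:unique}). For a single Maxwell field we eliminate or classify this exception in several cases (Result \ref{res:maxwell}).
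\end{itemize}
The warped form of the metric is assumed throughout.

Section 2 reduces the field equations and section 3 solves them. Section 4 deals with uniqueness. Section 5 gives examples, and section 6 lists what remains open.

\section{General set-up}

Let $D=n+2\geq5$ and consider the action
\begin{equation}\label{action}
I=\frac12\int \ud^Dx\sqrt{-g}\left[\sum_{k=0}^K\frac{(n+1-2k)!}{n!}\,a_kL_k-\sum_F|F|^2\right],
\end{equation}
where $2\leq K\leq(n+1)/2$ and $a_K\neq0$. The Lovelock densities and tensors are
\begin{align}
L_k&=2^{-k}\,\delta^{A_1\dots A_{2k}}_{B_1\dots B_{2k}}R^{B_1B_2}{}_{A_1A_2}\cdots R^{B_{2k-1}B_{2k}}{}_{A_{2k-1}A_{2k}},\\
(E_k)^A_B&=-2^{-k-1}\,\delta^{AA_1\dots A_{2k}}_{BB_1\dots B_{2k}}R^{B_1B_2}{}_{A_1A_2}\cdots R^{B_{2k-1}B_{2k}}{}_{A_{2k-1}A_{2k}}.
\end{align}
The last sum in \eqref{action} runs over finitely many field strengths of any degrees $1\leq p\leq D-1$, with $|F|^2=F_{A_1\dots A_p}F^{A_1\dots A_p}/p!$. The field equations are $\ud F=\ud{\star F}=0$ and
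\begin{equation}
\mathcal E_{AB}\equiv\sum_k\frac{(n+1-2k)!}{n!}\,a_k(E_k)_{AB}=T_{AB}\equiv\sum_F\Big(\langle\iota_AF,\iota_BF\rangle-\tfrac12g_{AB}|F|^2\Big).
\end{equation}
We set
\begin{equation}
w(\psi)=\sum_{k=0}^Ka_k\psi^k,\qquad s=n+1-2K\geq0 .
\end{equation}
The real roots of $w$ are the curvatures of the maximally symmetric vacua. The Lagrangian begins with $R-2\Lambda+\alpha L_2$ when
\begin{equation}\label{dict}
(n+1)a_0=-2\Lambda,\qquad a_1=n,\qquad a_2=n(n-1)(n-2)\alpha .
\end{equation}

We take the warped metric
\begin{equation}\label{metric}
\ud s^2=g_{ab}(y)\,\ud y^a\ud y^b+r(y)^2h_{\mu\nu}(x)\,\ud x^\mu\ud x^\nu
\end{equation}
on $M_2\times\cH$. Here $M_2$ is a connected Lorentzian surface with scalar curvature $R^{(2)}$ and local null coordinates $u,v$, and $(\cH,h)$ is any connected oriented Riemannian $n$-manifold. All fields are smooth. We write
\[
V=g^{ab}\partial_ar\,\partial_br,\qquad \psi=-V/r^2,\qquad r_{ab}=\nabla_a\nabla_br,\qquad (N)_k=N(N-1)\cdots(N-k+1).
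\]
The geometry of $\cH$ will enter through the normalised Lovelock scalars and tensors
\begin{equation}
\ell_j=\frac{L_j(h)}{(n)_{2j}}\quad(2j\leq n),\qquad G_j=-\frac{2E_j(h)}{(n-1)_{2j}}\quad(2j<n).
\end{equation}
We put $G_j=\ell_j\mathbf 1$ if $2j=n$, and $\ell_j=0$, $G_j=0$ if $2j>n$. Then $G_j=\ell_j\mathbf 1+G_j^\circ$ in all cases, with $G^\circ_j$ trace-free. In particular $\cH$ is Einstein if and only if $G_1^\circ=0$. Following \cite{Ray}, we introduce the polynomials in $V$
\begin{equation}\label{Phi}
\Phi_j(r,V)=\frac{r^{n+1-2j}}{j!}\,w^{(j)}(\psi)=r^s\sum_{k=j}^Ka_k\binom kj(-V)^{k-j}r^{2(K-k)} .
\end{equation}

We first compute $\mathcal E_{AB}$. The result is polynomial in $r^a{}_b$, so it is enough to treat the case where this matrix is diagonal in an orthonormal frame $e_1,e_2$. Call its eigenvalues $-rb_1$ and $-rb_2$. The planes spanned by $e_a$ and a direction of $\cH$ have curvature $b_a$. The internal curvature is $r^{-2}(R^{\mu\nu}{}_{\rho\sigma}(h)-V\delta^{\mu\nu}_{\rho\sigma})$. No curvature component has an odd number of $M_2$ indices, so $\mathcal E_{a\mu}=0$. For a non-null vector $e$, the definition of $E_k$ gives
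\[
E_k(e,e)=-\tfrac12\,g(e,e)\,L_k|_{e^\perp},
\]
where $L_k|_U$ denotes the density built from the curvature restricted to the subspace $U$.

Let $U\subset T\cH$ have dimension $N$, and write $L_k|_U=(N)_{2k}\lambda_k$. Sorting the terms of $L_k$ by the number of $M_2$ directions they contain, we find
\begin{equation}\label{count}
L_k|_{TM_2\oplus U}=(N)_{2k}\lambda_k+2k(N)_{2k-1}(b_1+b_2)\lambda_{k-1}
+k(N)_{2k-2}\big[R^{(2)}\lambda_{k-1}+4(k-1)b_1b_2\lambda_{k-2}\big].
\end{equation}
For $e=e_1$ we take $U=T\cH$ and drop the terms containing $b_1$ or $R^{(2)}$. In this case $\lambda_k=r^{-2k}\sum_j\binom kj(-V)^{k-j}\ell_j$. For $e$ tangent to $\cH$ with $h(e,e)=1$, we take $N=n-1$ and replace $\ell_j$ by $G_j(e,e)$. Summing over $k$ gives
\begin{align}
r^n\mathcal E_{ab}&=\sum_j\ell_j\Big[(r_{ab}-g_{ab}\Box r)\,\partial_V\Phi_j-\tfrac12g_{ab}\,\partial_r\Phi_j\Big],\label{Eab}\\
r^{n-1}\mathcal E^\mu_\nu&=-\frac1{2n}\sum_j(G_j)^\mu_\nu\,\cD\Phi_j,\label{Emn}
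\end{align}
with
\begin{equation}
\cD\Phi=\Phi_{rr}+2\Phi_{rV}\Box r+4\Phi_{VV}\det(r^a{}_b)-R^{(2)}\Phi_V .
\end{equation}
The subscripts $r$ and $V$ denote partial derivatives of a function of the two variables $(r,V)$. Special cases of these formulae appear in \cite{MWR,Ray,ON}.

We turn to the matter. Split each form according to its number of legs along $M_2$,
\begin{equation}\label{split}
F=\epsilon\wedge J+\ud y^a\wedge\Theta_a+B ,
\end{equation}
where $\epsilon$ is the area form of $M_2$ and $J,\Theta_a,B$ are $y$-dependent forms on $\cH$. Their norms are taken with $h$. Then
\begin{equation}\label{Tuu}
T_{uu}=\sum_Fr^{2-2p}|\Theta_u|^2,\qquad T_{vv}=\sum_Fr^{2-2p}|\Theta_v|^2 .
\end{equation}
Until the end of section 3 we impose the two conditions of \cite{BCK},
\begin{equation}\label{cond}
T_{uu}=T_{vv}=0,
\end{equation}
and reduce the forms as in \cite{BCK,BCC}. By \eqref{Tuu} every $\Theta_a$ vanishes. The mixed part of $\star F$ is proportional to $\epsilon_a{}^b\star_h\Theta_b$, so it vanishes too. Hence $F=B\pm\star B'$, where $B'$ is the purely internal part of $\star F$. The equations $\ud F=\ud{\star F}=0$ now say exactly that $B$ and $B'$ are independent of $y$, and are closed and co-closed on $\cH$.

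We call all the forms $B,B'$ the \emph{fluxes}, and we call $h$ together with the fluxes the \emph{horizon data}. Summing over the fluxes $\omega$ of degree $q$, for $1\leq q\leq n$, define
\begin{equation}
\rho_q=\sum|\omega|^2,\qquad(\tau_q)_{\mu\nu}=\sum\langle\iota_\mu\omega,\iota_\nu\omega\rangle-\frac qn\rho_q\,h_{\mu\nu}.
\end{equation}
A Coulomb field is a flux of degree $n$, with $\rho_n$ constant and $\tau_n=0$. The stress tensor is invariant under $\star$ and has no cross terms between $B$ and $\star B'$. Therefore
\begin{equation}
T^a_b=-\frac12\delta^a_b\sum_q\frac{\rho_q}{r^{2q}},\qquad
T^\mu_\nu=\sum_q\frac1{r^{2q}}\Big[(\tau_q)^\mu_\nu-\frac{n-2q}{2n}\rho_q\delta^\mu_\nu\Big].
\end{equation}

Gravity and matter can now be packed into one scalar and one trace-free tensor,
\begin{equation}\label{PS}
P(r,V,x)=\sum_j\ell_j\Phi_j-\sum_q\rho_q\sigma_q(r),\qquad
S(r,V,x)=\sum_jG_j^\circ\Phi_j+2n\sum_q\tau_q\chi_q(r).
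\end{equation}
Here $\sigma_q'=r^{n-2q}$ and $\chi_q''=r^{n-1-2q}$. We take $\sigma_q$ and $\chi_q$ proportional to $r^{n+1-2q}$, with an extra factor $\ln r$ where this is necessary. After a trace reversal in \eqref{Eab}, the remaining field equations are
\begin{equation}\label{master}
2P_V\,r_{ab}+P_r\,g_{ab}=0,\qquad \cD P=0,\qquad \cD S=0 .
\end{equation}

We shall also need to shift the horizon curvature by a constant $\kappa$. Put
\begin{equation}\label{shift}
\tilde G_j=\sum_i\binom ji(-\kappa)^{j-i}G_i=\tilde\ell_j\mathbf 1+\tilde G_j^\circ,\qquad\text{so that}\qquad
\sum_jG_j\Phi_j(r,V)=\sum_j\tilde G_j\Phi_j(r,V-\kappa).
\end{equation}
For $2j\leq n$ and $2j<n$ respectively, $\tilde\ell_j$ and $\tilde G_j$ are the normalised scalar and tensor built from $R^{\mu\nu}{}_{\rho\sigma}(h)-\kappa\delta^{\mu\nu}_{\rho\sigma}$.

\section{Solutions and staticity}

Contract the first equation in \eqref{master} with $\nabla^br$. The left hand side becomes the gradient of $P$ along $M_2$, so that
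\begin{equation}\label{mass}
P(r,V,x)=m(x).
\end{equation}
We fix a point $x_0\in\cH$ and call $m=m(x_0)$ the mass.

Consider first a region where $V\neq0$. Along a level curve of $r$, the continuous function $V$ is a root of a fixed polynomial of degree $K$, and is therefore constant. Locally $V=V(r)$, and in orthogonal coordinates
\begin{equation}\label{gauge}
g_{ab}\ud y^a\ud y^b=-V(r)f(t,r)^2\ud t^2+\frac{\ud r^2}{V(r)} .
\end{equation}
From now on a prime on a function of $r$ is the total derivative along the solution. The eigenvalues of $r^a{}_b$ are $V'/2$ and $V'/2+Vf'/f$, and $R^{(2)}=-V''-(3V'f'+2Vf'')/f$. It follows that
\begin{equation}\label{linear}
f\,\cD\Phi=2V\Phi_Vf''+\big[3V'\Phi_V+2V(\Phi_V)'\big]f'+\Phi''f .
\end{equation}
Given \eqref{mass}, the first equation in \eqref{master} reduces to $P_Vf'=0$. Whichever factor vanishes, \eqref{linear} shows that $\cD P=0$.

Now consider a region where $V\equiv0$. If $r$ is constant then $r_{ab}=0$. If $\ud r$ is null and non-zero, then $r_{ab}\nabla^br=0$, so $r_{ab}$ is proportional to $\partial_ar\,\partial_br$. In both cases its trace and determinant vanish, and \eqref{master} can be read off directly. We have obtained the following.

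\begin{result}\label{res:classes}
Assume \eqref{cond}. Near each point of an open dense subset of $M_2$, a solution belongs to one of the classes below. The equations are to hold for all $x\in\cH$, and they are also sufficient.
\begin{itemize}
\item Class I. The metric is \eqref{gauge} with $f'\neq0$. The function $V(r)$ solves both $P=m(x)$ and $P_V=0$, and
\begin{equation}\label{classI}
2VS_Vf''+\big[3V'S_V+2V(S_V)'\big]f'+S''f=0 .
\end{equation}
\item Class II. The metric is \eqref{gauge} with $f=1$, and $V(r)$ solves
\begin{equation}\label{classII}
P(r,V,x)=m(x),\qquad S''=0 .
\end{equation}
\item Class III. $V\equiv0$, and
\begin{equation}\label{classIII}
P_r=0,\qquad P_V\,r_{ab}=0,\qquad P_{rr}=R^{(2)}P_V,\qquad S_{rr}=R^{(2)}S_V .
\end{equation}
\end{itemize}
\end{result}

\subsection{Class I}

Equation \eqref{classI} is a linear system of ordinary differential equations whose coefficients do not depend on $t$. If they all vanish, $f$ is arbitrary. Otherwise, away from singular points, $f$ is a combination of at most two functions of $r$ with arbitrary $t$-dependent coefficients. Staticity can therefore fail. We now show that this requires special couplings and excludes most fluxes.

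Fix $x$. By \eqref{Phi}, $r^{-s}P_V$ is a polynomial in $V$ and $r^2$ whose leading coefficient in $V$ is constant. Hence $V(r)$ is algebraic, and all its branches are bounded as $r\to0$. Continue the identity \eqref{mass} analytically towards $r=0$. It gives $m(x)+\sum_q\rho_q\sigma_q=O(r^s)$. Thus $\rho_q=0$ for $q>K$, and $m(x)=0$ if $s>0$.

Now continue towards $r=\infty$. The equation $P_V=0$ reads
\[
\sum_j\frac{\ell_j}{j!}\,r^{-2j}w^{(j+1)}(\psi)=0,
\]
so $\psi$ tends to a root $\psi_0$ of $w'$. By \eqref{mass}, $w(\psi_0)=0$ as well. Let $k_0\geq2$ be the multiplicity of this root of $w$. If $r^2(\psi-\psi_0)$ were unbounded, the term $j=0$ would dominate the sum along a sequence of radii. Hence $\psi-\psi_0=O(r^{-2})$, and $\sum_j\ell_j\Phi_j=O(r^{n+1-2k_0})$. Equation \eqref{mass} then gives $\rho_q=0$ for $q<k_0$.

\begin{result}\label{res:I}
Class I requires a (possibly complex) root of $w$ of multiplicity $k_0\geq2$. Only fluxes of degree $k_0\leq q\leq K$ can be present, and the mass vanishes unless $D=2K+1$.
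\end{result}

For $D=6$ and $K=2$ this is the Born-Infeld limit with magnetic 2-form flux found in \cite{BCK}.

\subsection{Class II}

\subsubsection{Local staticity and balanced horizons}

In this class $\partial_t$ is a Killing vector, timelike where $V>0$. The system \eqref{classII} is overdetermined, since one function $V(r)$ must solve it for every $x$ and every component of $S$. We call the horizon data \emph{balanced} if
\begin{equation}\label{balanced}
\begin{gathered}
G_j^\circ=0\quad(1\leq j<K),\qquad\quad \tau_q=0,\ \ \rho_q=\text{const}\quad(q\neq K),\\
s(s-1)a_KG_K^\circ+2n\tau_K=0,\qquad\quad s\,a_K\ell_K-\rho_K=\text{const}.
\end{gathered}
\end{equation}

Suppose only that $G_j^\circ=0$ for all $j<K$. These $G_j$ are divergence-free, so the corresponding $\ell_j$ are constant. Since $\Phi_K=a_Kr^s$, neither $S$ nor $P(r,V,x)-P(r,V,x_0)$ depends on $V$. Comparing powers of $r$ in \eqref{classII}, we see that the other conditions in \eqref{balanced} are necessary for a solution to exist. When they hold, every non-zero smooth root $V(r)$ of $P(r,V,x_0)=m$ is a solution, whatever the value of $m$.

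Consequently, unbalanced data can carry a Class II solution only if $G_j^\circ\not\equiv0$ for some $j<K$. In the rest of this subsection $j$ denotes the least such index, and $P$ is evaluated at $x_0$ unless stated otherwise. A suitable component of $S$ at a suitable point gives, after rescaling, a polynomial of degree $K-j$ in $V$,
\begin{equation}\label{A}
A(r,V)=\Phi_j+\sum_{i>j}c_i\Phi_i+g(r).
\end{equation}
Along every solution, $A$ is an affine function of $r$. The coefficients of $P$ and $A$ lie in the ring $\cR=\mathbb C[r,r^{-1},\ln r]$.

\subsubsection{Non-degenerate vacua}

Let $\psi_0$ be a simple real root of $w$. Consider two solutions $V_1,V_2$ with $\psi\to\psi_0$ as $r\to\infty$. For $V$ between them,
\begin{equation}
P_V=-r^{n-1}\big[w'(\psi_0)+o(1)\big],\qquad A_V=-\frac{r^{n-1-2j}}{j!}\big[w^{(j+1)}(\psi_0)+o(1)\big].
\end{equation}
By the mean value theorem $V_1-V_2=O(r^{1-n})$, and so $A(r,V_1)-A(r,V_2)=O(r^{-2j})$. This difference is affine in $r$, so it vanishes. All such solutions are therefore roots of one polynomial of degree $K-j$. If $w^{(j+1)}(\psi_0)\neq0$, then $A_V\neq0$ at large $r$ and $V_1=V_2$.

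If $n$ is even, $P$ contains no logarithm and is odd in $r$. By the implicit function theorem $V$ is then a convergent Laurent series at infinity. The equation $S''=0$ is invariant under $r\to-r$. Hence $V(-r)$ is a solution of mass $-m$ which tends to the same vacuum.

\begin{result}\label{res:simple}
On balanced data the mass is a free parameter. On unbalanced data at most $K-j\leq K-1$ Class II solutions tend to a given simple vacuum $\psi_0$. If $w^{(j+1)}(\psi_0)\neq0$ there is at most one, and in even dimensions its mass is zero.
\end{result}

\subsubsection{Arbitrary couplings}

We now drop all assumptions on $w$ and on the asymptotics. Suppose that unbalanced data carry solutions with infinitely many masses. Each of them makes $P-m$ reducible, so the problem resembles that of the reducible fibres of a polynomial \cite{Stein}. We treat it directly, by passing to large complex mass.

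Let $\delta=\partial_r-(P_r/P_V)\partial_V$ be the derivative along the level curves of $P$. Then $Z=P_V^3\,\delta^2A$ belongs to $\cR[V]$. The product of the values of $Z$ at the $K$ roots of $P=m$ is a polynomial in $m$ with coefficients in $\cR$. It vanishes at the mass of any solution along which $P_V\not\equiv0$. The other masses annihilate the discriminant of $P-m$, so there are at most $K-1$ of them. The product thus has infinitely many zeros and vanishes identically.

Write $m=a_K\xi^K$ and $y=\xi r^{-(n+1)/K}$. The equation $P=m$ becomes
\[
a_K^{-1}r^{-n-1}P=y^K .
\]
The left hand side is a monic polynomial in $\psi$ which tends to $w/a_K$ as $r\to\infty$. It is inverted by a Laurent series $\psi=y+\sum_{i\leq0}\beta_i(r)y^i$, where the $\beta_i$ are universal polynomials in its coefficients. For $r$ in a compact interval and large $|\xi|$, this defines an analytic function $V(r,\xi)$. The $K$ roots are $V(r,\zeta\xi)$ with $\zeta^K=1$. By analyticity one factor of our product vanishes identically, and replacing $\xi$ by $\zeta\xi$ shows that they all do. Hence $A(r,V(r,\xi))$ is affine in $r$ for every large $\xi$.

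Put $d=K-j$. Substituting the series into \eqref{A} gives
\begin{equation}\label{series}
A(r,V(r,\xi))=g(r)+\sum_{i\leq d}\gamma_i(r)\,r^{\pi_i}\xi^i,\qquad \pi_i=\frac{js}K+(d-i)\frac{n+1}K .
\end{equation}
Here $\gamma_i\in\cR$ and $\gamma_d=a_K\binom Kj$. As $r\to\infty$, $\gamma_i$ tends to the coefficient of $(w/a_K)^{i/K}$ in the expansion of $w^{(j)}/j!$ at large $\psi$.

For $i\neq0$ the function $\gamma_ir^{\pi_i}$ is affine on an interval, and hence for all $r>0$. Taking $i=d$ we obtain
\begin{equation}\label{reson}
s=0\qquad\text{or}\qquad js=K .
\end{equation}
For $i<d$ we have $\pi_i\geq2$, so $\gamma_i(\infty)=0$ unless $i=0$. Therefore, as series at large $\psi$,
\begin{equation}\label{weq}
w^{(j)}/a_K=(K)_j\,(w/a_K)^{d/K}+\text{const}.
\end{equation}

To solve \eqref{weq}, translate $\psi$ so that $w$ has no term of degree $K-1$. Either $w=a_K\psi^K$, or $w/a_K=\psi^K+b\psi^{K-l}+\dots$ with $b\neq0$ and $2\leq l\leq K$. In the second case the coefficient of $\psi^{d-l}$ is $(K-l)_j\,b$ on the left of \eqref{weq}, and $(K-1)_j\,b$ in the first term on the right. These numbers differ, and only the constant can make up the difference. So $l=d$, and $w^{(j)}$ contains only the powers $\psi^d$ and $\psi^0$. Equation \eqref{weq} becomes $(w/a_K)^d=(\psi^d+b_0)^K$ with $b_0=db/K\neq0$. The roots of $\psi^d+b_0$ are simple, so $d$ divides $K$. If also $js=K$, then $j$ and $d$ are proper divisors of $K$ with sum $K$. This forces $j=d=K/2$ and $s=2$.

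\begin{result}\label{res:finite}
Unbalanced data support only finitely many Class II masses, except possibly in the following cases.
\begin{itemize}
\item[(a)] $w=a_K(\psi-\psi_0)^K$, and $D=2K+1$ or $D=2K+1+K/j$.
\item[(b)] $w=a_K[(\psi-\psi_0)^d+b_0]^{K/d}$, where $b_0\neq0$ and $d=K-j\geq2$ divides $K$. In addition either $D=2K+1$, or $D=2K+3$ and $d=K/2$.
\end{itemize}
In particular there is no exception if $w$ has a simple root.
\end{result}

\subsubsection{Non-Einstein horizons}

When $\cH$ is not Einstein we have $j=1$, and the exceptions can be found completely. Case (b) cannot occur, because $K-1\geq2$ does not divide $K$. So $w=a_K(\psi-\psi_0)^K$, and $s=0$ or $s=K$.

By \eqref{series}, the $K$ affine functions $A(r,V(r,\zeta\xi))$ have leading terms proportional to $(\zeta\xi)^{K-1}$. They are therefore distinct for large $\xi$. It follows that $V(r,\xi)$ is the only common root of the polynomials $P-m$ and $A-A(r,V(r,\xi))$, which both lie in $\cR[V]$. Their greatest common divisor is linear, so $V(\cdot,\xi)$ lies in the fraction field of $\cR$. Since $\cR$ is a unique factorisation domain and the leading coefficient of $P$ is a unit, $V(\cdot,\xi)\in\cR$.

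Fix one such root $V_0$, of mass $m_0$. For $m\neq m_0$ the difference $V(\cdot,\xi)-V_0$ divides the constant $m-m_0$ in $\cR$. It is thus a unit, that is, a multiple of an integer power of $r$. As $V(r,\xi)/\xi\to-r^{-s/K}$, this power is $-s/K$ for large $\xi$. Hence $P(r,V_0-\lambda r^{-s/K})$ is independent of $r$ for infinitely many constants $\lambda$. Each of its coefficients, as a polynomial in $\lambda$, is then constant.

Let $\kappa=\ell_1(x_0)$. The coefficient of $\lambda^{K-1}$ is $Ka_Kr^{s/K}(\kappa-\psi_0r^2-V_0)$. So $P$ is a polynomial with constant coefficients in the single variable $r^{s/K}(\kappa-\psi_0r^2-V)$, and every Class II solution has the form
\begin{equation}\label{Vres}
V=\kappa-\psi_0r^2-Mr^{-s/K},\qquad M=\text{const}.
\end{equation}
On this potential, \eqref{shift} gives at every point of $\cH$
\begin{equation}
\sum_iG_i\Phi_i=a_K\sum_i\binom Ki\tilde G_i\,M^{K-i}\,r^{si/K}.
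\end{equation}
It remains to impose \eqref{classII} for infinitely many $M$, and to compare powers of $M$ and of $r$.

\begin{result}\label{res:nonE}
Data with non-Einstein $\cH$ support infinitely many Class II masses if and only if $w=a_K(\psi-\psi_0)^K$ and one of the following holds.
\begin{itemize}
\item $D=2K+1$ and all fluxes vanish.
\item $D=3K+1$, all fluxes of degree $q\neq K$ vanish, and for some constant $\kappa$
\begin{equation}\label{3K}
\begin{gathered}
\tilde\ell_1=0,\qquad\tilde G_i=0\quad(2\leq i<K),\\
Ka_K\tilde\ell_K=\rho_K,\qquad K(K-1)a_K\tilde G_K^\circ+2n\tau_K=0 .
\end{gathered}
\end{equation}
\end{itemize}
In both cases the solutions are \eqref{Vres}, with $M$ arbitrary.
\end{result}

The first case is the known Chern-Simons family \cite{DOT,Oliva}. In the second, \eqref{3K} contains no equation for $G_1^\circ$. Section \ref{sec:ex} shows that this case occurs for every $K$.

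\subsection{Class III}

If $r$ is constant, the metric is a direct product. By \eqref{classIII}, $M_2$ has constant curvature, unless $P_V$ and $S_V$ vanish for all $x$. In that case $g_{ab}$ is arbitrary.

Class III also contains solutions for which $\ud r$ is null and non-zero. There $P_r(r,0,x)=0$ on an interval of radii, so $P_{rr}=0$. Where $P_V\neq0$ for some $x$, the surface $M_2$ is flat and $r$ is an affine null coordinate on it. Otherwise the only condition left on $g_{ab}$ is $S_{rr}=R^{(2)}S_V$.

\section{Asymptotically flat falloff and uniqueness}

In this section $\cH$ is closed, and we do not assume \eqref{cond}. By a \emph{black hole} we mean a solution of the form \eqref{metric} with the following three properties.
\begin{itemize}
\item The exterior metric is $g_{ab}\ud y^a\ud y^b=-N^2\ud t^2+\ud z^2$, where $N$ and $r$ are positive functions of $z\in(0,\infty)$.
\item There is a non-degenerate bifurcate Killing horizon at $z=0$. In Kruskal coordinates the metric and the forms are smooth on the closed quadrant $u\leq0\leq v$.
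\item As $z\to\infty$ we have $r\to\infty$, and
\begin{equation}\label{falloff}
N^2-1,\ V-1=O(r^{1-n}),\qquad N',\ V'=O(r^{-n}).
\end{equation}
\end{itemize}
The forms may depend on all coordinates, including $t$, and nothing is assumed about their decay. A dot denotes $\ud/\ud z$.

\subsection{The two matter conditions}

The argument combines the use of characteristic data on the horizon \cite{FRW} with a monotonicity identity of Bekenstein type \cite{Bekenstein}. For static form fields in GR, see \cite{EOS,SOT}.

Take one field $F$, split as in \eqref{split}, and put $c=n+1-2p$. Let $\eta$ be a co-closed $(p-1)$-form on $\cH$ which is an eigenform of the Hodge Laplacian, with eigenvalue $\lambda\geq0$. Using the $L^2$ product on $\cH$, define $\theta_a=(\Theta_a,\eta)$ and $\beta=(B,\ud\eta)$. Projecting $\ud F=0$ and $\ud{\star F}=0$ gives
\begin{equation}
\ud\theta=0,\qquad \ud\beta=\lambda\theta,\qquad\nabla^a(r^{c+1}\theta_a)=r^{c-1}\beta .
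\end{equation}
If $\lambda=0$ then $\ud\eta=0$ and $\beta=0$. So in all cases we can write $\theta=\ud\phi$ and $\beta=\lambda\phi$, where
\begin{equation}\label{wave}
\nabla^a(r^{c+1}\nabla_a\phi)=\lambda r^{c-1}\phi .
\end{equation}

We first show that $\phi$ is static. On the horizon $u=0$ the radius is constant, so $r_{vv}=0$. Equation \eqref{Eab} holds for any matter and gives $T_{vv}=0$ there. By \eqref{Tuu}, $\partial_v\phi=0$ on $u=0$. Likewise $\partial_u\phi=0$ on $v=0$. The function $\partial_t\phi\propto(v\partial_v-u\partial_u)\phi$ therefore solves \eqref{wave} and vanishes on both edges of the quadrant. In two dimensions the Goursat problem has a unique solution in each of the four quadrants. Hence $\partial_t\phi=0$.

Now set $X=Nr^{c+1}\dot\phi$. Then $X(0)=0$ and $\dot X=\lambda Nr^{c-1}\phi$. For $\lambda=0$ this gives $\theta=0$. For $\lambda>0$ we have
\begin{equation}
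\frac{\ud}{\ud z}(X\phi)=Nr^{c+1}\dot\phi^2+\lambda Nr^{c-1}\phi^2\geq\frac{2\sqrt\lambda}{r}\,|X\phi| .
\end{equation}
Suppose that $\phi\not\equiv0$. Since $r/z\to1$, it follows that $X\phi\geq C_1z^{\sqrt\lambda}$ for large $z$, with $C_1>0$. Integrating $\ud(X^2)/\ud z=2\lambda Nr^{c-1}X\phi$ from $z/2$ to $z$, we obtain
\begin{equation}\label{lower}
X^2\geq C_2\,z^{c+\sqrt\lambda},\qquad C_2>0 .
\end{equation}
On the other hand, \eqref{Eab} and \eqref{falloff} give, in an orthonormal frame,
\begin{equation}
\sum_Fr^{2-2p}\big(|\Theta_{\hat t}|^2+|\Theta_z|^2\big)=\mathcal E_{\hat t\hat t}+\mathcal E_{zz}
=\frac1{r^n}\Big(\frac{V'}2-\frac{VN'}N\Big)\sum_j\ell_j\,\partial_V\Phi_j=O(r^{-n-1}).
\end{equation}
Thus $\dot\phi^2=O(z^{-c-2})$ and $X^2=O(z^c)$, which contradicts \eqref{lower}. So $\theta=0$ for every $\eta$.

We have shown that $\Theta_a$ is orthogonal to all co-closed forms. The same argument for $\star F$ shows that it is orthogonal to all closed forms. By the Hodge decomposition, $\Theta_a=0$.

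\begin{result}\label{res:nohair}
In every theory \eqref{action}, every black hole satisfies $T_{uu}=T_{vv}=0$ throughout its exterior.
\end{result}

\subsection{Uniqueness}

We take the Einstein term with its usual sign, $a_1=n$, and define $\alpha$ by \eqref{dict}. We use \eqref{shift} with $\kappa=1$. At large $r$ we have $P_V=-nr^{n-1}(1+o(1))\neq0$, so by Result \ref{res:nohair} the solution there is in Class II. The falloff gives
\[
P(r,V,x)-P(r,1,x)=O(1),\qquad S(r,V,x)-S(r,1,x)=O(r^{-2}).
\]
Hence \eqref{classII} implies
\begin{equation}\label{orders}
\sum_ka_k\tilde\ell_k\,r^{n+1-2k}-\sum_q\rho_q\sigma_q=O(1),\qquad
\sum_ka_k\tilde G^\circ_k\,r^{n+1-2k}+2n\sum_q\tau_q\chi_q=O(r).
\end{equation}

The term of order $r^{n+1}$ gives $a_0=0$. The two terms of order $r^{n-1}$ combine into
\[
\mathrm{Ric}(h)=(n-1)h+\sum\omega\otimes\omega,
\]
where the sum runs over the fluxes of degree one. The Ricci tensor is therefore positive, and Bochner's theorem makes these harmonic one-forms vanish. So $\mathrm{Ric}(h)=(n-1)h$, and the shifted curvature is the Weyl tensor $C$ of $\cH$. For $n\geq4$ the scalar term of order $r^{n-3}$ gives
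\begin{equation}\label{weyl}
\rho_2=\alpha\,C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}.
\end{equation}
For $n=3$, $C$ vanishes identically.

Suppose that $C=0$. Then $\cH$ is a quotient of the unit sphere, which has no harmonic forms of degree $0<q<n$. Only Coulomb fields remain. With $Q^2=\rho_n$, equation \eqref{mass} takes the form
\begin{equation}\label{wheeler}
w\Big(\frac{1-V}{r^2}\Big)=\frac{m}{r^{n+1}}-\frac{Q^2}{(n-1)r^{2n}},
\end{equation}
after a constant shift of $m$ when $s=0$.

We check that the solution stays in Class II down to the horizon. Let $(z_0,\infty)$ be the largest interval on which $\dot r>0$. If $m=Q=0$, then $V=1$ and $P_V\neq0$ on it. Otherwise $P_V$ cannot vanish on a subinterval, because the argument of $w$ in \eqref{wheeler} would be constant there. In both cases $f'=0$ by continuity, that is, $N=\dot r$. Since $N>0$ for $z>0$, we get $z_0=0$.

\begin{result}\label{res:unique}
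Let $a_1=n$ and $\alpha\neq0$, with $D\geq5$, the higher couplings and the forms arbitrary. Every black hole has $\mathrm{Ric}(h)=(n-1)h$, and exactly one of the following holds.
\begin{itemize}
\item[(i)] $\cH$ is a quotient of the unit sphere, and only Coulomb fields or their duals are present. The whole exterior is $-V\ud t^2+\ud r^2/V+r^2h$, with $V$ given by \eqref{wheeler}.
\item[(ii)] $D\geq6$, $\alpha>0$, and there is a non-zero flux of degree two obeying \eqref{weyl} at every point.
\end{itemize}
In particular (i) holds if $\alpha<0$, if the second Betti number of $\cH$ is zero, or if the theory has no field strength of degree $2$ or $D-2$.
\end{result}

If one assumes \eqref{cond} and $V=1+O(r^{1-n})$, as in \cite{BCK}, the same alternative holds at large $r$ without assuming staticity or a horizon.

\subsection{The electromagnetic interaction}

We examine case (ii) when the only matter is one Maxwell field, with magnetic part $B$. We first show that $\tau_2=0$ if $n=4$ or $a_3\neq0$.

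For $n=4$ we have $S=8\tau_2\chi_2$, and $S''=0$ gives the claim. For $a_3\neq0$ we have $n\geq5$, and $S(r,1,x)$ is a polynomial in $r$. By \eqref{shift},
\begin{equation}
S(r,V,x)-S(r,1,x)=r^{n-5}(1-V)\big[3a_3\tilde G_2^\circ+o(1)\big].
\end{equation}
The left hand side is a polynomial in $r$ and the right hand side tends to zero, so both vanish. The function $V$ is not identically $1$ at large $r$. Indeed, a smooth root of the analytic equation \eqref{mass} is analytic, so $V=\dot r^2$ would then equal $1$ in the whole exterior, whereas it vanishes on the horizon. Hence $\tilde G_2^\circ=0$. The tensor term of order $r^{n-3}$ in \eqref{orders} now gives $\tau_2=0$.

Thus $B_{\mu\rho}B_\nu{}^\rho=(2\rho_2/n)h_{\mu\nu}$. If $n$ is odd, $B$ is a degenerate matrix and must vanish, which excludes (ii). If $n>4$ is even, conservation of the stress tensor of $B$ on $\cH$ makes $\rho_2$ constant. Whenever $\rho_2$ is a non-zero constant, $B$ is a multiple of the fundamental form $\Omega$ of an almost K\"ahler structure, as observed for GR in \cite{OPZ}. By Sekigawa's theorem \cite{Sekigawa}, a compact almost K\"ahler Einstein manifold of non-negative scalar curvature is K\"ahler. So $\cH$ is a K\"ahler-Einstein Fano manifold, and in particular it is simply connected \cite{Besse}.

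\paragraph{Eight dimensions.} Let $n=6$ and $a_3\neq0$. The scalar term of order $r$ in \eqref{orders} gives $\tilde\ell_3=\ell_3-3\ell_2+2=0$. We integrate this over $\cH$, using $5[\Omega]=2\pi c_1$ and the Chern-Weil formulae \cite{Besse}
\[
\int_\cH L_2=2(4\pi)^2\,c_2\cdot[\Omega],\qquad\int_\cH L_3=6(4\pi)^3\,c_3 .
\]
The outcome is $25c_3-5c_1c_2+c_1^3=0$. A Fano threefold has $c_1c_2=24$, an even Euler number $c_3$, and $0<c_1^3\leq64$ \cite{MM}. The only possibility is $c_1^3=20$ and $c_3=4$.

In the classification of Fano threefolds \cite{MM}, the families of degree $20$ are 2-12, 2-13, 2-14 and 3-5. Their Euler numbers are $0$, $2$, $4$ and $8$. So $\cH$ belongs to 2-14, the blow-up of the quintic del Pezzo threefold along the intersection of two hyperplane sections. It fibres over $\mathbb{CP}^1$, and a general fibre $\Sigma$ is a quintic del Pezzo surface with trivial normal bundle. Therefore $c_1^2\cdot\Sigma=5$ and $c_2\cdot\Sigma=7$.

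On the other hand, the Hodge dual of the second Chern form is a Hermitian tensor quadratic in the curvature. On a K\"ahler-Einstein space the only such contraction which can fail to be pure trace is $R_{\mu\rho\sigma\lambda}R_\nu{}^{\rho\sigma\lambda}$. It is pure trace here, since $\tilde G_2^\circ=0$. The second Chern form is thus a multiple of $\Omega^2$, and the factor is constant because the form is closed. Hence $c_2=\frac{24}{20}c_1^2$, which gives $c_2\cdot\Sigma=6$. This contradiction excludes (ii).

\paragraph{Six dimensions.} Let $n=4$, and suppose that $|B|$ is a non-zero constant. Regard the two halves $W^\pm$ of the Weyl tensor as operators on 2-forms. On a K\"ahler surface $|W^+|^2=R^2/24$, and here $R=12$. So \eqref{weyl} makes $|W^-|$ constant. If $W^-=0$, the holomorphic sectional curvature is constant and $\cH=\mathbb{CP}^2$. Otherwise the Weitzenb\"ock formula \cite{Besse}
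\[
0=\tfrac12\nabla^2|W^-|^2=|\nabla W^-|^2+6|W^-|^2-18\det W^-
\]
shows that $\det W^->0$ everywhere.

We apply the theorem of Wu and LeBrun \cite{Wu,LeBrun} in the reversed orientation. It states that if a compact, simply connected, oriented Einstein four-manifold $(\cH,h)$ has $\det W^+>0$, then $\lambda_{\max}^{2/3}h$ is K\"ahler and compatible with the orientation, where $\lambda_{\max}$ is the largest eigenvalue of $W^+$. The other two eigenvalues then equal $-\lambda_{\max}/2$, so in our case $\lambda_{\max}$ is constant. Thus $h$ is K\"ahler for both orientations. The product of the two commuting parallel complex structures splits $\cH$ as $S^2\times S^2$.

\begin{result}\label{res:maxwell}
In Result \ref{res:unique}, let the matter be a single Maxwell field. If $a_3\neq0$ and $D$ is odd or equal to $8$, then (i) always holds. If $D=6$ and $|B|$ is constant, case (ii) occurs only for $\mathbb{CP}^2$ and $S^2\times S^2$ with their symmetric metrics.
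\end{result}

\section{Example solutions}\label{sec:ex}

\subsection{Non-Einstein horizons in $3K+1$ dimensions}

Let $D=3K+1$ and $w=a_K(\psi+L^{-2})^K$. Take $\cH=\Sigma_3\times T^{n-3}$, where the torus is flat and $\Sigma_3$ is any closed three-manifold which is scalar-flat but not flat. One example is the squashed sphere $\vartheta_1^2+\vartheta_2^2+4\vartheta_3^2$, with $\ud\vartheta_1=\vartheta_2\wedge\vartheta_3$ and cyclic permutations.

The curvature of $\cH$ involves only three directions, so $G_i=0$ for $i\geq2$. Since $\ell_1=0$, the conditions \eqref{3K} hold in vacuum with $\kappa=0$. Therefore
\begin{equation}\label{new}
\ud s^2=-\Big(\frac{r^2}{L^2}-\frac Mr\Big)\ud t^2+\Big(\frac{r^2}{L^2}-\frac Mr\Big)^{-1}\ud r^2+r^2\big(\ud\Sigma_3^2+\ud T_{n-3}^2\big)
\end{equation}
is a vacuum solution for every $M$. For $M>0$ it has a regular, compact, non-Einstein horizon at $r^3=ML^2$. The potential is that of \cite{CTZ}, and the new feature is the horizon geometry.

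For $K=2$ the theory is seven-dimensional Einstein-Gauss-Bonnet gravity with $L^2=24\alpha$ and $16\alpha\Lambda=-5$. Reference \cite{DOT} allows only Einstein horizons for this potential. The argument there divides by the radial derivative of the coefficient of the horizon's Einstein tensor. That coefficient is proportional to $\Phi_1''$, which vanishes identically on \eqref{new} because $\Phi_1=2a_2Mr$.

\subsection{A horizon balanced by magnetic flux}

Take $K=2$, $D=7$ and $\alpha>0$. Let $\cH=S^2\times S^3$, with sectional curvatures $4$ and $2$. This space is Einstein with $\ell_1=1$. The tensor $G_2$ has eigenvalue $0$ along $S^2$ and $8/3$ along $S^3$, so there is no vacuum Class II solution. A magnetic field along $S^2$ with $|B|^2=32\alpha$ satisfies \eqref{balanced}. For any $\Lambda$ and $m$ we then obtain
\begin{equation}
V=1+\frac{r^2}{24\alpha}\left[1\mp\sqrt{1+\frac{16\alpha\Lambda}5-\frac{192\alpha^2}{r^4}+\frac{48\alpha m}{5r^6}}\,\right].
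\end{equation}
Fluxes of degree $K$ thus play the role that scalars play in shaping the horizons of GR \cite{BCC}.

\subsection{Magnetic black holes with flat falloff in six dimensions}

With $\mathrm{Ric}(h)=3h$, the squared Weyl tensor equals $24$ on $\mathbb{CP}^2$ and $48$ on $S^2\times S^2$. For $B=b\,\Omega$ the data are balanced and $\rho_2=2b^2$. So \eqref{weyl} holds for $b^2=12\alpha$ and $b^2=24\alpha$ respectively, and $V$ is then given by \eqref{wheeler}. These black holes belong to known magnetic families \cite{MHM,BCK,ON,HO}. They show that both horizons of Result \ref{res:maxwell} occur for every $\alpha>0$, so case (ii) cannot be dropped from Result \ref{res:unique}.

\section{Conclusions}

The integrability found in six dimensions in \cite{BCK} holds in every Lovelock theory with free forms. The field equations reduce to \eqref{master}, and their solutions fall into three classes. A free mass requires the horizon conditions \eqref{balanced}, except possibly in the theories listed in Result \ref{res:finite}. Among these, non-Einstein horizons with free mass exist only in $D=2K+1$ and $D=3K+1$. For static black holes with flat falloff, the two matter conditions follow from the field equations. A non-zero Gauss-Bonnet term then forces a locally round horizon, unless 2-form flux obeys \eqref{weyl}.

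Two questions remain open within the warped ansatz. For Einstein horizons, Result \ref{res:finite} gives only necessary conditions, and we have not decided which entries of its list are realised. We have also not classified case (ii) of Result \ref{res:unique} beyond the situations covered by Result \ref{res:maxwell}. The simplest remaining case is six-dimensional: can a closed Einstein four-manifold of positive scalar curvature carry a self-dual harmonic form whose norm is proportional to that of the Weyl tensor, without being constant?

\begin{thebibliography}{99}
\bibitem{Lovelock} D.~Lovelock, \emph{The Einstein tensor and its generalizations}, J. Math. Phys. \textbf{12} (1971) 498.
\bibitem{Wiltshire} D.~L.~Wiltshire, \emph{Spherically symmetric solutions of Einstein-Maxwell theory with a Gauss-Bonnet term}, Phys. Lett. B \textbf{169} (1986) 36.
\bibitem{Zegers} R.~Zegers, \emph{Birkhoff's theorem in Lovelock gravity}, gr-qc/0505016.
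\bibitem{BD} D.~G.~Boulware and S.~Deser, \emph{String generated gravity models}, Phys. Rev. Lett. \textbf{55} (1985) 2656.
\bibitem{Wheeler} J.~T.~Wheeler, \emph{Symmetric solutions to the maximally Gauss-Bonnet extended Einstein equations}, Nucl. Phys. B \textbf{273} (1986) 732.
\bibitem{GH} G.~Gibbons and S.~A.~Hartnoll, \emph{A gravitational instability in higher dimensions}, hep-th/0206202.
\bibitem{DG} G.~Dotti and R.~J.~Gleiser, \emph{Obstructions on the horizon geometry from string theory corrections to Einstein gravity}, hep-th/0508118.
\bibitem{BCGZ} C.~Bogdanos, C.~Charmousis, B.~Gout\'eraux and R.~Zegers, \emph{Einstein-Gauss-Bonnet metrics: black holes, black strings and a staticity theorem}, arXiv:0906.4953.
\bibitem{DOT} G.~Dotti, J.~Oliva and R.~Troncoso, \emph{Static solutions with nontrivial boundaries for the Einstein-Gauss-Bonnet theory in vacuum}, arXiv:1004.5287.
\bibitem{BCK} Y.~Bardoux, C.~Charmousis and T.~Kolyvaris, \emph{Lovelock solutions in the presence of matter sources}, arXiv:1012.4390.
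\bibitem{BCC} Y.~Bardoux, M.~M.~Caldarelli and C.~Charmousis, \emph{Shaping black holes with free fields}, arXiv:1202.4458.
\bibitem{Ray} S.~Ray, \emph{Birkhoff's theorem in Lovelock gravity for general base manifolds}, arXiv:1505.03830.
\bibitem{Oliva} J.~Oliva, \emph{All the solutions of the form $M_2\times_W\Sigma_{d-2}$ for Lovelock gravity in vacuum in the Chern-Simons case}, arXiv:1210.4123.
\bibitem{ON} S.~Ohashi and M.~Nozawa, \emph{Lovelock black holes with non-constant curvature horizon}, arXiv:1507.04496.
\bibitem{HO} S.~Hervik and M.~Ortaggio, \emph{Universal $p$-form black holes in generalized theories of gravity}, arXiv:2007.05464.
\bibitem{SS} C.~Sharma and S.~Sarkar, \emph{Uniqueness of static black holes in Lovelock gravity}, arXiv:2610.23133.
\bibitem{MWR} H.~Maeda, S.~Willison and S.~Ray, \emph{Lovelock black holes with maximally symmetric horizons}, arXiv:1103.4184.
\bibitem{Stein} Y.~Stein, \emph{The total reducibility order of a polynomial in two variables}, Israel J. Math. \textbf{68} (1989) 109.
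\bibitem{FRW} H.~Friedrich, I.~R\'acz and R.~M.~Wald, \emph{On the rigidity theorem for spacetimes with a stationary event horizon or a compact Cauchy horizon}, gr-qc/9811021.
\bibitem{Bekenstein} J.~D.~Bekenstein, \emph{Nonexistence of baryon number for static black holes}, Phys. Rev. D \textbf{5} (1972) 1239.
\bibitem{EOS} R.~Emparan, S.~Ohashi and T.~Shiromizu, \emph{No-dipole-hair theorem for higher-dimensional static black holes}, arXiv:1007.3847.
\bibitem{SOT} T.~Shiromizu, S.~Ohashi and K.~Tanabe, \emph{A perturbative no-hair of form fields for higher dimensional static black holes}, arXiv:1101.1121.
\bibitem{OPZ} M.~Ortaggio, J.~Podolsk\'y and M.~\v Zofka, \emph{Robinson-Trautman spacetimes with an electromagnetic field in higher dimensions}, arXiv:0708.4299.
\bibitem{Sekigawa} K.~Sekigawa, \emph{On some compact Einstein almost K\"ahler manifolds}, J. Math. Soc. Japan \textbf{39} (1987) 677.
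\bibitem{Besse} A.~L.~Besse, \emph{Einstein Manifolds}, Springer (1987).
\bibitem{MM} S.~Mori and S.~Mukai, \emph{Classification of Fano 3-folds with $B_2\geq2$}, Manuscripta Math. \textbf{36} (1981) 147, erratum \textbf{110} (2003) 407; V.~A.~Iskovskikh and Yu.~G.~Prokhorov, \emph{Fano Varieties}, Encyclopaedia Math. Sci. \textbf{47}, Springer (1999).
\bibitem{Wu} P.~Wu, \emph{Einstein four-manifolds with self-dual Weyl curvature of nonnegative determinant}, Int. Math. Res. Not. (2021) 1043.
\bibitem{LeBrun} C.~LeBrun, \emph{Einstein manifolds, self-dual Weyl curvature, and conformally K\"ahler geometry}, arXiv:1908.01881.
\bibitem{CTZ} J.~Cris\'ostomo, R.~Troncoso and J.~Zanelli, \emph{Black hole scan}, hep-th/0003271.
\bibitem{MHM} H.~Maeda, M.~Hassa\"ine and C.~Mart\'inez, \emph{Magnetic black holes with higher-order curvature and gauge corrections in even dimensions}, arXiv:1006.3604.
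\end{thebibliography}

\end{document}
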